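\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{\textbf{Ramification and irreducible Faber polynomials of Eisenstein series}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
The Faber polynomial of the Eisenstein series $E_k$ is conjectured to be irreducible over $\Q$, and this was known for $O(\log X)$ weights $k\le X$. We prove it for at least $X^{3/5-o(1)}$ weights $k\le X$. With the recently announced Poisson--Dirichlet law for shifted primes, the same proof gives $X^{1-o(1)}$ weights. The argument locates the zeros of $E_k$ inside the supersingular discs at many primes simultaneously, and combines the resulting ramification with a construction of Carmichael type.
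\end{abstract}

\maketitle

\section{Introduction}

Much more is known about where the zeros of the Eisenstein series
\[
E_k=1-\frac{2k}{B_k}\sum_{n\ge1}\sigma_{k-1}(n)\fq^n,\qquad \fq=e^{2\pi i\tau},
\]
lie than about their arithmetic. Write $k=12d+k'$ with $k'\in\{0,4,6,8,10,14\}$, and put $E_0=1$. The Faber polynomial of $E_k$ is the monic polynomial $F_k$ of degree $d$ defined by
\[
E_k=\Delta^dE_{k'}F_k(j).
\]
It has rational coefficients, and by Rankin and Swinnerton-Dyer \cite{RSD} its roots lie in $[0,1728]$. Gekeler \cite{Gek} observed that $F_k$ appears to be irreducible over $\Q$ whenever it is nonconstant, and checked this for $k\le446$. The resulting conjecture says that the $j$-values of the non-elliptic zeros of $E_k$ form a single Galois orbit. Let $\mathcal I(X)$ be the number of even $k\le X$ for which $F_k$ is irreducible. Our main result is the following.

\begin{theorem}\label{main}
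As $X\to\infty$, we have $\mathcal I(X)\ge X^{3/5-o(1)}$.
\end{theorem}

\noindent To our knowledge, the only infinite family in the literature is that of Gonz\'alez \cite{Gonz}, who treated $k=12\cdot2^a$ and so obtained $\mathcal I(X)\gg\log X$. Chiriac and Jorza \cite{CJ} sharpened his 2-adic estimates and deduced irreducibility for certain combinations of powers of the same Eisenstein series. Both papers show that a 2-adic Newton polygon is a single segment without interior lattice points. We use a growing number of primes instead, each of which gives only partial information.

The exponent $3/5$ comes from a theorem of Maynard \cite{May} on primes in arithmetic progressions, and it improves with our knowledge of the factorization of $p-1$. Ford, Konyagin and Luca \cite{FKL} conjectured the following \emph{Poisson--Dirichlet law}. Choose an odd prime $p\le x$ uniformly, and list the prime factors of $p-1$ as $\ell_1\ge\ell_2\ge\cdots$. Then, as $x\to\infty$, the finite joint distributions of the numbers $\log\ell_i/\log(p-1)$ converge to those of the Poisson--Dirichlet distribution with parameter $1$. This statement is Theorem 1.1 of the recent preprint \cite{OAI}. We use it as a black box, and only in the next theorem.

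\begin{theorem}\label{mainPD}
The Poisson--Dirichlet law implies that $\mathcal I(X)=X^{1-o(1)}$.
\end{theorem}

The weights that we construct are very special multiples of $24$. We do not obtain a set of positive density, and the conjecture for all weights remains open.

The first step is to locate the roots of $F_k$ $p$-adically. Given a prime $p$ and an integer $n\ge1$, write $n=p^\sigma(n_0+n_1p+n_2p^2+\cdots)$ in base $p$, with $n_0\ne0$. Let $g\ge1$ be maximal such that
\[
n_0>n_1\ge n_2\ge\cdots\ge n_{g-1}\ge1,
\]
the condition being empty for $g=1$, and set
\[
\iota_p(n)=p^\sigma(n_0+n_1p+\cdots+n_{g-1}p^{g-1}).
\]

\begin{theorem}\label{slopes}
Let $p\ge5$ be prime, let $k$ be a positive multiple of $p^2-1$, and put $\iota=\iota_p(k/(p-1))$. At every root of $F_k$ in $\overline{\Q}_p$ we have
\[
\frac1{12}\,v_p\!\left(\frac{E_{p-1}^{12}}{\Delta^{p-1}}\right)\in\left\{\frac{p}{p+1},\ \frac{p\iota-1}{(p+1)\iota}\right\}.
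\]
\end{theorem}

The left side is the valuation of the Hasse invariant, and $p/(p+1)$ is the familiar bound for the existence of the canonical subgroup \cite{Katz}. Related estimates appear in work on the overconvergence of Eisenstein series \cite{KR,AKW} and on their congruences modulo prime powers \cite{ACW}.

Theorem~\ref{slopes} forces the degree of any factor of $F_k$ to be divisible by most of $p+1$. Even with many primes $p$, a part of $k$ remains unaccounted for. It turns out that one more prime, at which $k$ lies in a different residue class, excludes all the remaining degrees at once. Put $s_0=67270957\cdot236364091$, a constant that comes from $F_{24}$ and is coprime to $57$.

\begin{theorem}\label{criterion}
Let $k$ and $s$ be positive multiples of $24$ and $s_0$, respectively. Then $F_k$ is irreducible over $\Q$ provided that the following two conditions hold.
\begin{enumerate}
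\item[(a)] For each prime $\ell$ with $v_\ell(k)>v_\ell(s)$ there is a prime $p\ge5$ such that
\[
p^2-1\mid k,\qquad v_\ell(p+1)=v_\ell(k),\qquad \ell\nmid1+\iota_p\bigl(k/(p-1)\bigr).
\]
\item[(b)] There is a prime $q$ with $q\equiv13\pmod{57}$ and $q\equiv-3\pmod{8s}$ such that
\[
k\equiv24q\pmod{q^2-1},\qquad k\equiv24\pmod q.
\]
\end{enumerate}
\end{theorem}

Sections~\ref{formula}--\ref{proving} prove Theorems~\ref{slopes} and~\ref{criterion}. Sections~\ref{primes} and~\ref{counting} produce weights satisfying the criterion, as least common multiples of numbers $p^2-1$. The use of many primes for which $p-1$ divides one fixed number comes from the construction of Carmichael numbers by Erd\H{o}s \cite{Erd} and by Alford, Granville and Pomerance \cite{AGP}.

\section{An explicit formula}\label{formula}

Fix a prime $p\ge5$, and write $v=v_p$ and $w_a=(p^a-1)/(p-1)$. Let $\cR=\Z_{(p)}[E_4,E_6]$ be the graded ring of level one forms with $p$-integral Fourier expansion. The Weierstrass zeta function of the curve $Y^2=4X^3-E_4X/12+E_6/216$ is
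\[
\zeta(z)=\frac1z+\sum_{k\ge4\text{ even}}H_k\frac{z^{k-1}}{(k-1)!},\qquad H_k=\frac{B_k}{k}E_k .
\]
We compute $H_k$ by Lagrange inversion in the formal group of this curve. The same device is used for universal Bernoulli numbers and Bernoulli--Hurwitz numbers in \cite{Clarke,Oni}.

We recall some standard facts from \cite{Haz,Katz}. The formal group has a $p$-typical parameter $t$ over $\cR$, so that
\[
z=\sum_{a\ge0}\lambda_at^{p^a},\qquad\lambda_0=1,\qquad p\lambda_a=\sum_{0\le b<a}\lambda_bV_{a-b}^{p^b}\quad(a\ge1),
\]
with $V_a\in\cR$ of weight $p^a-1$. The form $A=V_1$ lifts the Hasse invariant, so $A\equiv E_{p-1}\pmod p$ and its Fourier expansion is $1$ modulo $p$. The form $V_2$ is nonzero at every supersingular curve in characteristic $p$. The recursion shows that $p^a\lambda_a$ lies in the ideal $(p,A)$ of $\cR$ for $a\ge1$. Hence $dz/dt\equiv1\pmod{(p,A)}$. Write
\[
\zeta=\sum_{i\ge0}b_it^{i-1},
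\]
where $b_0=1$ and $b_i\in\cR\otimes\Q$ has weight $i$.

\begin{lemma}\label{coeffs}
If $i-1\notin\{1,p,p^2,\dots\}$, then $b_i\in\cR$. For $4\le r\le p-1$ we have $b_{pr}\equiv b_r^p\pmod{(p,A)}$.
\end{lemma}

\begin{proof}
Pass to Fourier expansions, and put $U=e^z$ and $\partial=d/dz=U\,d/dU$. The formal group of the Tate curve is multiplicative, so $U\in1+t+t^2\Z_{(p)}[[\fq,t]]$. Therefore
\[
\hat\zeta:=\zeta+\frac{E_2}{12}z=\frac12\cdot\frac{U+1}{U-1}-\sum_{m\ge1}\frac{\fq^m}{1-\fq^m}(U^m-U^{-m})
\]
has $p$-integral coefficients as a series in $\fq$ and $t$. Since $z$ involves only the powers $t^{p^a}$, the first claim follows.

Modulo $p$, the operator $1-\partial^{p-1}$ fixes $U^m$ if $p\mid m$ and kills it otherwise. Each $\fq$-coefficient of $\hat\zeta$ is a rational function of $U$, and by expanding these at $U=0$ we obtain (compare \cite{Vol})
\[
\hat\zeta^{\,p}\equiv\hat\zeta-\partial^{p-1}\hat\zeta=\hat\zeta+\partial^{p-2}\wp\pmod p .
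\]
Here $\wp=-\partial\zeta$ and its derivatives lie in $\cR((t))$. Taking coefficients of $t^{p(r-1)}$ gives
\[
b_r^p\equiv Ab_{pr-p+1}+[t^{p(r-1)}]\,\partial^{p-2}\wp\pmod{p\cR},
\]
because the two sides have weight $pr$ and congruent Fourier expansions. Modulo $(p,A)$ we may replace $\partial$ by $d/dt$ and $\wp$ by $-d\zeta/dt$. The right side becomes $-(pr-1)\cdots(pr-p+1)b_{pr}$, which is congruent to $b_{pr}$ by Wilson's theorem.
\end{proof}

Define $t'$ by requiring that $t$ be the formal group sum of $t'$ and $b_{p-1}t'^p$. This is again a $p$-typical parameter, and $1/t=1/t'-b_{p-1}t'^{p-2}+\cdots$. Replacing $t$ by $t'$, we assume from now on that $b_{p-1}=0$. Lemma~\ref{coeffs} then gives
\begin{equation}\label{normal}
b_{p(p-1)}\in(p,A).
\end{equation}

Write $k=r+n(p-1)$ with $0\le r<p-1$, and suppose that $r\ne2$. Lagrange inversion reads $[z^{k-1}]\,t^{i-1}=\frac{i-1}{k-1}[t^{k-i}](z/t)^{1-k}$. Expanding the last power, we find
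\begin{equation}\label{lagrange}
H_k=\sum(i-1)\,b_i\,\frac{\bigl(i-2+\sum_au_ap^a\bigr)!}{\prod_au_a!}\prod_a(-\lambda_a)^{u_a},\qquad i=r+h(p-1).
\end{equation}
The sum runs over the nonnegative integers $h,u_1,u_2,\dots$ with $h+\sum_au_aw_a=n$. All the $b_i$ that occur lie in $\cR$.

We evaluate \eqref{lagrange} at a \emph{point}, meaning a pair of values $E_4,E_6\in\overline{\Z}_p$ for which $\Delta$ is a unit. Every $j\in\overline{\Z}_p$ comes from a point. Put
\[
\mu=\min\Bigl(v(A),\frac p{p+1}\Bigr),\qquad\kappa_a=w_a(1-\mu)+v(\lambda_a).
\]
Then $\kappa_1=v(A)-\mu$. Since $p\lambda_2=V_2+A^{p+1}/p$, we have
\begin{equation}\label{kappa2}
\kappa_2=p-(p+1)\mu\quad\text{if }\mu>\frac1{p+1},\qquad\kappa_2\ge p-2\quad\text{otherwise}.
\end{equation}
For $a\ge3$ we have $\kappa_a>p^{a-2}-a\ge a-1$. In particular, $\kappa_1=0<\kappa_2$ if $v(A)<p/(p+1)$, while $\kappa_2=0<\kappa_1$ if $v(A)>p/(p+1)$.

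Define the \emph{excess} of a term of \eqref{lagrange} to be its valuation minus $n\mu$. Recall that $v((up^a)!/u!)=uw_a$. A term with $i>0$ therefore has excess
\begin{equation}\label{excess}
v(b_i)+h(1-\mu)-\gamma+v(M)+\sum_au_a\kappa_a,
\end{equation}
where $\gamma=h-v((i-1)!)$ and $M$ is the multinomial coefficient with parts $i-2,u_1p,u_2p^2,\dots$. By Legendre's formula, $i-1$ has digit sum $r-1+\gamma(p-1)$. Comparing it with the least integer having that digit sum, we get
\begin{equation}\label{gamma}
\gamma\ge0,\ \ h\ge rw_\gamma\quad\text{if }r>0;\qquad\gamma\ge1,\ \ h\ge p^{\gamma-1}\quad\text{if }r=0.
\end{equation}
Similarly, a term with $i=0$ has excess
\begin{equation}\label{excess0}
-1+v(M_0/S)+\sum_au_a\kappa_a,
\end{equation}
where $M_0$ is the multinomial coefficient with parts $u_1,u_2p,u_3p^2,\dots$ and $S$ is the sum of these parts.

\section{Weights divisible by \texorpdfstring{$p^2-1$}{p2-1}}\label{divisible}

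We first identify the role of $\iota_p$.

\begin{lemma}\label{digits}
Let $n$ be a positive multiple of $p+1$, let $\sigma=v(n)$, and put
\[
c_u=\frac1{n-u}\binom{n-u}{pu}\qquad\Bigl(0\le u\le\frac n{p+1}\Bigr).
\]
Then $v(c_u)\ge-\sigma-1$. Equality holds for $u=n/(p+1)$, and the least $u$ for which it holds is $\iota_p(n)$.
\end{lemma}

\begin{proof}
Put $u'=n-(p+1)u$. Both $u'c_u$ and $puc_u$ are integers, and one of $u,u'$ has valuation at most $\sigma$. This gives the inequality. Equality forces $v(u')>\sigma$, and hence $v(u)=\sigma$. Since $puc_u=\binom{n-u-1}{pu-1}$, equality holds exactly when
\[
v(u)=\sigma\quad\text{and}\quad p\nmid\binom{n-u-1}{pu-1}.
\]
This is the case for $u=n/(p+1)$.

By Lucas's theorem we may divide $n$ and $u$ by $p^\sigma$, and assume that $\sigma=0$. If $u$ has digits $e_0\ne0,e_1,e_2,\dots$, then $pu-1$ has digits $p-1,e_0-1,e_1,e_2,\dots$. The condition is that none of these exceeds the corresponding digit of $n-u-1$. In place $0$ this says that $e_0=n_0$. Suppose that $1\le a<g$ and that $e_b\ge n_b$ for all $b<a$. If $e_a<n_a$, the digit of $n-u-1$ in place $a$ is $n_a-e_a-1$. That of $pu-1$ is at least $n_a$, by the definition of $g$, so the condition fails. By induction, equality requires $u\ge\iota_p(n)$. In particular $\iota_p(n)\le n/(p+1)$.

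Finally, take $u=\iota_p(n)$. The lowest $g$ digits of $n-u-1$ equal $p-1$, and the next one is $n_g-1$ reduced modulo $p$. By the maximality of $g$, this is at least the digit of $pu-1$ in place $g$. All higher digits of $pu-1$ vanish, so the condition holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{slopes}]
By the von Staudt--Clausen theorem $E_k\in\cR$, so the roots of $F_k$ are integral. We apply \eqref{lagrange} with $r=0$ and $n=k/(p-1)$, and put $\sigma=v(n)$. There are three kinds of terms.

\medskip
\noindent\textbf{Terms with $h\ge1$.} These have excess at least $-1$, and strictly more if $\mu<p/(p+1)$. Indeed, \eqref{excess} gives this when $h\ge(\gamma-1)(p+1)$. By \eqref{gamma}, the only other possibility is $h=p$ and $\gamma=2$. Then $v(b_i)\ge\mu$ by \eqref{normal}, and the excess is at least $\mu+p(1-\mu)-2>-1$.

\medskip
\noindent\textbf{Terms with $h=0$ and $u_a>0$ for some $a\ge3$.} As $n=\sum_au_aw_a$, some index $b$ has $v(u_b)\le\sigma$. The number $u_bp^{b-1}M_0/S$ is an integer, so $v(M_0/S)\ge-\sigma-(b-1)$. On the other hand, $\sum_au_a\kappa_a>\max(2,b-1)$. By \eqref{excess0}, the excess is greater than $-1-\sigma$.

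\medskip
\noindent\textbf{The remaining terms.} Here $h=0$, $u_2=u$ and $u_1=n-(p+1)u$. The excess is
\[
-1+v(c_u)+u_1\kappa_1+u\kappa_2 .
\]

Suppose that $v(A)>p/(p+1)$. By Lemma~\ref{digits}, the term of the last kind with $u_1=0$ has excess $-2-\sigma$, and every other term has larger excess. Hence $H_k\ne0$.

Suppose that $v(A)<p/(p+1)$. The terms with $u=0$ and $u=\iota$ have excesses $-1-\sigma$ and $-2-\sigma+\iota\kappa_2$. Every other term has excess greater than the smaller of these two. Thus $H_k=0$ forces $\kappa_2=1/\iota$, and \eqref{kappa2} gives $v(A)=(p-1/\iota)/(p+1)$.

So at a root $v(A)$ takes one of the two stated values. Both are less than $1$, and therefore $v(E_{p-1})=v(A)$.
\end{proof}

\section{Proving the criterion}\label{proving}

For the auxiliary prime $q$ we need to know how many roots have each valuation.

\begin{proposition}\label{aux}
Let $q\equiv1\pmod{12}$ be a prime with $q>25$ and $v_q(B_{24})=0$, and suppose that no root of $F_{24}$ modulo $q$ is supersingular. Let $k>0$ satisfy $k\equiv24q\pmod{q^2-1}$ and $k\equiv24\pmod q$. Then the degree $m$ of any factor of $F_k$ over $\Q_q$ satisfies
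\[
m\equiv\alpha+24\beta\pmod{q+1}
\]
for some integers $0\le\alpha\le2$ and $0\le\beta\le(q-1)/12$.
\end{proposition}

\begin{proof}
We use Section~\ref{formula} with $p=q$ and $r=24$. The hypotheses say that $n=24+(q+1)n'$ with $n'\ge0$, and that $q\mid n$. Write $A=\Delta^{(q-1)/12}P(j)$. The polynomial $P$ has $q$-integral coefficients and degree $(q-1)/12$, and its leading coefficient is a unit. By Kummer's congruences, $B_k/k$ is a unit and $F_k\equiv F_{24}P^n\pmod q$. So $F_k$ has two ordinary roots and $n(q-1)/12$ supersingular ones.

Consider a supersingular point. There $b_{24}=H_{24}/23!$ is a unit, and so is $b_{24q}$ by Lemma~\ref{coeffs}. The quantity $h(1-\mu)-\gamma$ in \eqref{excess} equals $0$ for $h=0$, and $24(1-\mu)-1$ for $h=24$. For every other $h$ it is larger than one of these two numbers. Indeed, by \eqref{gamma} it is positive if $\gamma\ne1$, and $h>24$ if $\gamma=1$.

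\medskip
\noindent\textbf{The range $v(A)<q/(q+1)$.} The minimal excess can only occur for $h\in\{0,24\}$ and $u_2=u_3=\cdots=0$. The two values of $M$ are $\binom{qn+22}{22}$ and $\binom{qn-2}{24q-2}$. They are units by Lucas's theorem, since $q\mid n$. The two excesses are thus exactly $0$ and $24(1-\mu)-1$, and a root must have $v(A)=23/24$.

\medskip
\noindent\textbf{The range $v(A)>q/(q+1)$.} The term with $h=24$ and $u_2=n'$ has $M=\binom{24q-2+q^2n'}{24q-2}$, which is a unit. Its excess is $24/(q+1)-1<0$, and all other excesses are larger. So there are no roots in this range, and throughout it
\begin{equation}\label{centre}
v(F_k(j))=\frac{nq}{q+1}+\frac{24}{q+1}-1 .
\end{equation}

Let $Y$ be the number of roots with $v(P(j))=23/24$. The other supersingular roots have $v(P(j))=q/(q+1)$. We compute the valuation of the resultant of $F_k$ and $P$ from the roots of $F_k$, and again from the roots of $P$, where \eqref{centre} applies. This gives
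\[
Y\Bigl(\frac{23}{24}-\frac q{q+1}\Bigr)=\frac{q-1}{12}\Bigl(\frac{24}{q+1}-1\Bigr),
\]
that is, $Y=2(q-1)$. An irreducible factor over $\Q_q$ has degree divisible by the denominator of $v(P(j))$ at its roots, and the proposition follows.
\end{proof}

\begin{lemma}\label{ordinary}
Every prime $q$ with $q\equiv13\pmod{57}$ and $q\equiv-3\pmod{8s_0}$ satisfies the hypotheses on $q$ in Proposition~\ref{aux}.
\end{lemma}

\begin{proof}
Put $D_1=67270957$ and $D_2=236364091$. The numerator of $B_{24}$ is $-D_2$, so only the statement about supersingular roots needs proof. Comparing three Fourier coefficients gives
\[
D_2F_{24}(j)=49679091\,j^2+176400000\,j(j-1728)+10285000\,(j-1728)^2 .
\]
The right side has discriminant $1728^2\cdot2^53^25^47^4D_1$, and $49679091=3^27^411^2\cdot19$. Both $D_i$ are odd and congruent to $1$ modulo $3$. As $q\equiv5\pmod8$, quadratic reciprocity gives
\[
\Bigl(\frac{D_i}q\Bigr)=\Bigl(\frac{-3}{D_i}\Bigr)=1,\qquad\Bigl(\frac2q\Bigr)=-1,\qquad\Bigl(\frac{19}q\Bigr)=\Bigl(\frac{13}{19}\Bigr)=-1 .
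\]
Hence $F_{24}$ is irreducible modulo $q$. For a root $j\in\F_{q^2}$, the norm of $j-1728$ is $F_{24}(1728)$, which is a nonresidue. So $j-1728$ is not a square in $\F_{q^2}$. On the other hand, the Legendre parameter $\xi$ of a supersingular curve lies in $\F_{q^2}$ (see \cite{AT}), and
\[
j-1728=\left(\frac{8(\xi+1)(\xi-2)(2\xi-1)}{\xi(\xi-1)}\right)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Suppose that $F_k$ has a rational factor of degree $m$, with $0<m<d=k/12$. Let $\ell$ and $p$ be as in (a). We have $p\iota-1\equiv-(\iota+1)\not\equiv0\pmod\ell$. So both fractions in Theorem~\ref{slopes}, in lowest terms, have denominator divisible by $\ell^{v_\ell(k)}$. Now $E_{p-1}^{12}/\Delta^{p-1}$ is a polynomial in $j$ over $\Q$. Hence every irreducible factor of $F_k$ over $\Q_p$ has degree $m'$ with $\ell^{v_\ell(k)}\mid12m'$, and so $\ell^{v_\ell(k)}\mid12m$. Letting $\ell$ vary, we get $k\mid12ms$. In other words,
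\[
sm=id\qquad\text{for some integer }0<i<s .
\]

By (b) we have $d\equiv2q\equiv-2\pmod{q+1}$. Proposition~\ref{aux} and Lemma~\ref{ordinary} now give an integer $w$ with
\[
s(\alpha+24\beta)+2i=w(q+1).
\]
Since $0\le\alpha+24\beta\le2q$, we have $0<w<2s$. Add $2w$ to both sides and use $8s\mid q+3$. We obtain
\[
s\alpha+2i+2w\equiv0\pmod{8s}.
\]
This is impossible, because $0<s\alpha+2i+2w<2s+2s+4s$.
\end{proof}

\section{Choosing the primes}\label{primes}

We need a family $\cM$ of primes that supplies many different weights, a family $\cA$ that adjusts their residue classes, and the prime $q$. The standard tools of analytic number theory used below can be found in \cite{IK}. An integer is \emph{$y$-smooth} if it has no prime factor greater than $y$.

Call $\vartheta\in(1/2,1)$ \emph{admissible} if the following holds for every $\eps\in(0,1)$, every sufficiently large integer $N$, and all $x$ large in terms of these. With $y=x^{\vartheta/N}$,
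\begin{equation}\label{adm}
\sum_{\ell_1,\dots,\ell_N}\pi(x;\ell_1\cdots\ell_N,1)\ge\frac{x}{2\log x}\sum_{\ell_1,\dots,\ell_N}\frac1{\varphi(\ell_1\cdots\ell_N)},
\end{equation}
where each $\ell_i$ runs over the primes in $(y^{1-\eps},y]$. By Mertens's theorem, the last sum tends to $|\log(1-\eps)|^N$.

\begin{lemma}\label{admissible}
Every $\vartheta\in(1/2,3/5)$ is admissible. Under the Poisson--Dirichlet law, so is every $\vartheta\in(1/2,1)$.
\end{lemma}

\begin{proof}
A sequence $f$ is triply well factorable of level $R$ if, whenever $R=R_1R_2R_3$ with $R_i\ge1$, it is the Dirichlet convolution of three $1$-bounded sequences supported on $[1,R_1]$, $[1,R_2]$ and $[1,R_3]$. For such $f$, fixed $\eta,B>0$ and $R\le x^{3/5-\eta}$, Maynard \cite[Theorem 1.1]{May} proves that
\[
\sum_ef(e)\Bigl(\pi(x;e,1)-\frac{\pi(x)}{\varphi(e)}\Bigr)\ll_{\eta,B}\frac x{(\log x)^B}.
\]
Let $\mathbf 1$ be the indicator function of the primes in $(y^{1-\eps},y]$, and take $f=\mathbf1^{*N}/N!$ and $R=y^{N+2}$. Given $R_1,R_2,R_3$, we can write $N=N_1+N_2+N_3$ with $y^{N_i}\le R_i$. Since $\mathbf1^{*N_i}\le N_i!$ and $N_1!N_2!N_3!\le N!$, the theorem applies for large $N$. This gives the first claim.

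The Poisson--Dirichlet process has $N$-point intensity $1/(\xi_1\cdots\xi_N)$ on the region $\sum\xi_i<1$ (see \cite{AKM}). So the expected number of ordered $N$-tuples of distinct points in $((1-\eps)\vartheta/N,\vartheta/N]$ is $|\log(1-\eps)|^N$. The number of such tuples is a bounded, almost surely continuous function of a fixed number of the largest points. The primes $p\le x$ with $\ell^2\mid p-1$ for some $\ell>y^{1-\eps}$ are negligible. Hence the law makes the left side of \eqref{adm} asymptotic to $\pi(x)|\log(1-\eps)|^N$.
\end{proof}

From now on we fix an admissible $\vartheta$ and $0<\eps<1/100$. We fix $N$ large in terms of $\vartheta$ and $\eps$, put $\delta=\vartheta/N$ and $y=x^\delta$, and let $x\to\infty$. Implied constants may depend on $\vartheta,\eps,\delta$. The constants $c,C,K$ below are absolute.

\subsection{The two families}

\begin{lemma}\label{familyM}
There are an integer $t_1\le x$ and a set $\cM$ of at least $x^{\vartheta-\eps}$ primes $5\le p\le x$ with the following properties. For each $p\in\cM$, the quotient $(p-1)/t_1$ is a $y$-smooth integer, and the largest $y^{1/\eps}$-smooth divisor of $p+1$ is at most $x^\eps$.
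\end{lemma}

\begin{proof}
Consider the tuples $(\ell_1,\dots,\ell_N,p)$ counted in \eqref{adm}, and write $e=\ell_1\cdots\ell_N\le x^\vartheta$. Fix $e$ and a prime power $\ell^a$. If $\ell^a\le x^{(1-\vartheta)/2}$, the Brun--Titchmarsh inequality bounds the number of these $p$ with $\ell^a\mid p+1$ by
\[
\frac{4x}{(1-\vartheta)\varphi(e)\varphi(\ell^a)\log x}.
\]
For larger $\ell^a$ the number is trivially at most $2x^{(1+\vartheta)/2}/e$. Multiply by $\log\ell$ and sum over $\ell\le y^{1/\eps}$ and $\ell^a\le x+1$. Since $\delta$ is small, we find that the logarithm of the smooth divisor in question has average at most
\[
\frac{9}{1-\vartheta}\cdot\frac\delta\eps\log x\le\frac\eps2\log x .
\]
So that divisor is at most $x^\eps$ for at least half of the tuples. Each $p$ occurs in $O(1)$ tuples, which leaves $\gg x/\log x$ primes. As $(p-1)/e\le x^{1-\vartheta(1-\eps)}$, at least $x^{\vartheta-\eps}$ of them share one value $t_1$ of $(p-1)/e$.
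\end{proof}

For an odd prime $p$, write $a_p=(p+1)/2$. In the second family, each prime $p$ comes with a partner $p^*$ such that $p^*+1$ accounts for the large factors of $p-1$.

\begin{lemma}\label{familyA}
There are a constant $c>0$, an integer $t_2\le x^5$, a set $\cA$ of $\gg x/(\log x)^4$ primes $p\in(x/2,x]$ with $p\equiv13\pmod{72}$, and a prime $p^*\le x^5$ for each $p\in\cA$, such that
\begin{enumerate}
\item $(p^2-1)/24$ has no prime factor up to $x^c$;
\item $(p-1)/12$ divides $p^*+1$, and $(p^*-1)/t_2$ is a $y$-smooth integer;
\item $a_p$ is coprime to $p^*(p^{*2}-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small enough $c$, the fundamental lemma of the sieve and the Bombieri--Vinogradov theorem give $\gg x/(\log x)^3$ primes $p\equiv13\pmod{72}$ in $(x/2,x]$ that satisfy (1). We may assume that $\delta<c/10$. Put $u=(p-1)/12$, and let $e$ run over the $\gg x$ integers in $(x/60,x/30]$ that are $y$-smooth. Then $e$ and $u$ are coprime, and the products $eu$ are distinct and at most $x^2$. By the Bombieri--Vinogradov theorem there are $\gg x^5/(\log x)^4$ triples $(p,e,p^*)$ with $p^*\le x^5$ prime and
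\[
p^*\equiv1\pmod e,\qquad p^*\equiv-1\pmod u .
\]
The number $a_p$ has $O(1)$ prime factors, all greater than $x^c$ and coprime to $eu$. So (3) fails for only $O(x^{5-c})$ triples. Since $(p^*-1)/e\le60x^4$, some value $t_2$ of this quotient is shared by $\gg x/(\log x)^4$ of the other triples. These have distinct $p$, because $e$ is determined by $et_2\equiv-2\pmod u$ and $e<u$.
\end{proof}

\subsection{Biased characters}

Call a primitive Dirichlet character $\chi$ of conductor greater than $1$ \emph{biased} if $|\sum_{p\in\cA}\chi(a_p)|\ge|\cA|/2$. Let $\cN(R)$ count the biased characters of conductor at most $R$. Put
\[
D=\lceil3\log y/\log\log y\rceil,\qquad W=x^{6D}.
\]

\begin{lemma}\label{biased}
We have $\cN(x)\le(\log x)^{O(1)}$, and $\cN(RW)\le R^{1/100}$ for $x\le R\le\exp(y^2)$.
\end{lemma}

\begin{proof}
We apply the large sieve to the $\nu$-th power of the character sum, in the manner of Linnik. A product of $\nu$ numbers $a_p$ is at most $x^\nu$ and has at most $\nu/c$ prime factors. It therefore arises in at most $\nu^{\nu/c}$ ways, and
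\[
\cN(x^{\nu/2})\,(|\cA|/2)^{2\nu}\le2x^\nu\nu^{\nu/c}|\cA|^\nu .
\]
Thus $\cN(x^{\nu/2})\le(\nu\log x)^{C\nu}$. Taking $\nu=2$ gives the first claim.

For the second, take $\nu=12D+\lceil2\log R/\log x\rceil$. If $R\le x^D$, then $\nu\le15D$ and $\log(\nu\log x)\le3\log\log y$, so $\cN(RW)\le y^{150C}$. Otherwise $\nu\le15\log R/\log x$ and $\nu\log x\le y^3$, so $\cN(RW)\le R^{45C\delta}$. Both bounds are at most $R^{1/100}$ for small $\delta$.
\end{proof}

Call a prime \emph{exceptional} if it divides the conductor of a biased character of conductor at most $xW$. By Lemma~\ref{biased}, there are at most $x^{1/50}$ exceptional primes.

\subsection{The auxiliary primes}

Condition (b) of Theorem~\ref{criterion} prevents $3$ and $19$ from dividing $s$, so we treat them with a separate prime. Let $L_0=57^{\lceil6\log x\rceil}$. Apply Linnik's theorem to each of the $L_0$ classes modulo $L_0^2$ that are congruent to $-1$ modulo $L_0$. Since $L_0>x^{1/50}$, we find a nonexceptional prime
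\[
p_0\equiv-1\pmod{L_0},\qquad x^6<p_0\le x^K .
\]
Let $\cS$ be the set of primes, other than $3$ and $19$, that are at most $y$ or divide $t_1t_2(p_0-1)$. Put
\[
s=\prod_{\ell\in\cS}\ell^{\lceil3K\log x\rceil},\qquad Z=\exp(y^{1.01}).
\]
Then $s_0\mid s$ and $\log s\ll y\log x$, so $s=Z^{o(1)}$. We consider the primes
\begin{equation}\label{qclass}
q\le Z,\qquad q\equiv13\pmod{171},\qquad q\equiv-3\pmod{8s}.
\end{equation}
For such a prime, $Q=q(q^2-1)/24$ is coprime to $L=171\cdot8s$. In particular, its prime factors exceed $y$. Call a prime $p$ \emph{good} if it is not exceptional and $p(p^2-1)$ is coprime to $Q$.

\begin{proposition}\label{chooseq}
There is a prime $q$ satisfying \eqref{qclass} for which the following hold.
\begin{enumerate}
\item The prime $p_0$ and at least half of the primes in $\cM$ are good. For at least $9/10$ of the primes $p\in\cA$, both $p$ and $p^*$ are good.
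\item If $p\le x^5$ is good, then no biased character has conductor dividing $Qp_0p^D$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the following theorem of Thorner and Zaman \cite[Corollary 1.4]{TZ}. If $\gcd(a,m)=1$ and $Z\ge m^{12}$, then
\[
\sum_{q\le Z,\ q\equiv a\ (m)}\log q=\frac{\Lambda Z}{\varphi(m)}(1+\eta),
\]
where $\eta$ is bounded and tends to $0$ as $\log Z/\log m\to\infty$. Here $\Lambda=1$, unless $L(\cdot,\chi_1)$ has a real zero $\beta_1\ge1-1/(13\log3m)$ for some real character $\chi_1$ modulo $m$. In that case $\Lambda=1-\chi_1(a)Z^{\beta_1-1}/\beta_1$. By \cite[\S1]{TZ} we then have $1-\beta_1\gg m^{-1/2}$ and
\[
\tfrac18\min\bigl(1,(1-\beta_1)\log Z\bigr)<\Lambda<2 .
\]

In particular, the sum of $\log q$ over \eqref{qclass} is $Z^{1-o(1)}$. Choose $q$ at random, with probability proportional to $\log q$. We claim that
\begin{equation}\label{prob}
\Pr(r\mid Q)\ll r^{-1/50}\qquad(r\ge1).
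\end{equation}
We may assume that $r\le Z^3$ and $\gcd(r,L)=1$. The condition $r\mid Q$ then places $q$ in $3^{\omega(r)}$ classes modulo $r$. If $r>Z^{1/15}$, the probability is trivially at most $Z^{-1/15+o(1)}$, which suffices. If $r\le Z^{1/15}$, we compare the factors $\Lambda$ for the moduli $L$ and $Lr$. Either the first exceeds $1/8$, or $(1-\beta_1)\log Z<1$. In the second case $\beta_1$ is also the exceptional zero modulo $Lr$, and the two factors are equal. In both cases the probability is $O(3^{\omega(r)}/\varphi(r))$. This proves \eqref{prob}.

A positive integer up to $x^{3K}$ has $O(1)$ prime factors exceeding $y$, so it is coprime to $Q$ with probability $1-O(y^{-1/50})$. There are at most $x^{1/50}$ exceptional primes, and by the divisor bound each equals $p^*$ for only $x^{o(1)}$ primes $p\in\cA$. By Markov's inequality, (1) holds with probability $1-o(1)$.

Call an integer $r>1$ \emph{forbidden} in either of the following cases.
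\begin{itemize}
\item $r\le x$, and $r$ is the conductor of a biased character.
\item $r>x$, and $rf$ is such a conductor for some $f$ that is coprime to $r$ and divides $p_0p^D$ for some prime $p\le x^5$.
\end{itemize}
There are $(\log x)^{O(1)}$ integers of the first kind, and only those exceeding $y$ can divide $Q$. In the second case $f\le W$, and a conductor with $\omega$ prime factors yields at most $2(1+\omega)$ values of $r$. So for $x\le R\le Z^3$, Lemma~\ref{biased} shows that there are at most $R^{1/100}y^2\le R^{1/60}$ integers of the second kind up to $R$. By \eqref{prob} and dyadic summation, with probability $1-o(1)$ no forbidden integer divides $Q$.

Fix a prime $q$ for which this and (1) hold. Suppose that a biased character has conductor $rf$, where $r\mid Q$, $f\mid p_0p^D$ and $p\le x^5$ is good. Since $r$ is not forbidden, we must have $r\le x$ and $f>1$. But then $p_0$ or $p$ is exceptional, a contradiction.
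\end{proof}

\section{Counting the weights}\label{counting}

Given a large $X$, define $x$ by $\log X=y^{1.1}$, and fix $q$ as in Proposition~\ref{chooseq}. Put
\[
J=\left\lfloor\frac{(1-\eps)\log X}{\log x}\right\rfloor,\qquad T=\lfloor y^{1.05}\rfloor .
\]

\begin{proposition}\label{complete}
For any good primes $p_1,\dots,p_J\in\cM$, there is a weight $k\le X$ which is divisible by every $p_i+1$ and for which $F_k$ is irreducible.
\end{proposition}

\begin{proof}
Choose $\varpi_1,\dots,\varpi_T$ independently and uniformly among the primes $p\in\cA$ for which $p$ and $p^*$ are good, and write $a_i=(\varpi_i+1)/2$. Let
\[
\mathcal P=\{p_0,p_1,\dots,p_J,\varpi_1^*,\dots,\varpi_T^*\},\qquad k_0=\operatorname{lcm}\{p^2-1:p\in\mathcal P\}.
\]
Our weight will be $k_I=k_0\prod_{i\in I}a_i$ for a suitable subset $I\subseteq\{1,\dots,T\}$.

\medskip
\noindent\textbf{Coprimality.} With probability $1-o(1)$, each $a_i$ is coprime to $p(p^2-1)$ for every $p\in\mathcal P$ and for every $p=\varpi_{i'}$ with $i'\ne i$. For $p=\varpi_i^*$ this is Lemma~\ref{familyA}(3). The other primes $p$ are independent of $\varpi_i$, and they contribute $O(y^{1.1})$ prime factors greater than $x^c$. Each of these divides $a_i$ with probability $O(x^{-c}(\log x)^4)$. The claim follows, since $Ty^{1.1}\le x^{c/2}$.

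\medskip
\noindent\textbf{Equidistribution.} We use random subset products, as in \cite{ER}. Let $\chi$ run over the primitive characters of conductor greater than $1$ whose conductor divides $Qp_0p^D$ for some good $p\le x^5$. There are at most $\exp(y^{1.02})$ of them, and none is biased. Hence $|\mathbb E\,\chi(a_i)|\le(\frac12+\frac1{10})/\frac9{10}=\frac23$, and so $\mathbb E\,|(1+\chi(a_i))/2|^2\le5/6$. Consequently the sum
\begin{equation}\label{charsum}
\sum_\chi\prod_{i=1}^T\left|\frac{1+\chi(a_i)}2\right|
\end{equation}
has expectation at most $\exp(y^{1.02})(5/6)^{T/2}=o(1)$.

Fix the primes $\varpi_i$ so that the coprimality statement holds and \eqref{charsum} is $o(1)$. Now choose $I$ uniformly at random. Let $p\ne p_0$ be a member of $\mathcal P$ or one of the $\varpi_i$. All the $a_i$ are units modulo $Qp_0p^D$. By orthogonality,
\begin{equation}\label{equi}
\Pr\Bigl(\prod_{i\in I}a_i\equiv b\!\!\pmod{Qp_0p^D}\Bigr)=\frac{1+o(1)}{\varphi(Qp_0p^D)},
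\end{equation}
uniformly in $p$ and in the unit $b$.

The integer $k_0$ is divisible by $24$ and coprime to $Qp_0$. Therefore the congruences
\begin{equation}\label{event}
k_I\equiv24q\!\!\pmod{q^2-1},\qquad k_I\equiv24\!\!\pmod q,\qquad k_I\equiv-1\!\!\pmod{p_0}
\end{equation}
say that $\prod_{i\in I}a_i$ lies in a certain unit class modulo $Qp_0$. This event has positive probability, and we condition on it. Condition (b) of Theorem~\ref{criterion} now holds. By \eqref{equi}, the product remains equidistributed among the units modulo $p^D$, up to a factor $1+o(1)$.

\medskip
\noindent\textbf{Covering the prime factors.} By Lemma~\ref{familyA} we have $2(\varpi_i-1)\mid k_0$. So $k_I$ is the least common multiple of $k_0$ and the numbers $\varpi_i^2-1$ with $i\in I$. Each prime power dividing it is thus at most $x^{2K}$, and $v_\ell(k_I)\le v_\ell(s)$ for $\ell\in\cS$.

To each prime $\ell\notin\cS$ dividing $k_0a_1\cdots a_T$ we attach a prime $p(\ell)$, independently of $I$. If $\ell\mid a_i$, take $p(\ell)=\varpi_i$. If $\ell\in\{3,19\}$, take $p(\ell)=p_0$. Any other such $\ell$ divides $k_0$, but divides no $p-1$ with $p\in\mathcal P$, by the definition of $\cS$. We then take $p(\ell)\in\mathcal P$ with $v_\ell(p(\ell)+1)=v_\ell(k_0)$. In every case, if $\ell\mid k_I$ then
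\[
p(\ell)^2-1\mid k_I,\qquad v_\ell(p(\ell)+1)=v_\ell(k_I).
\]
For $\ell\in\{3,19\}$ this follows from the choice of $L_0$. We also deduce that
\[
k_I\le k_0a_1\cdots a_T\le s\,(x+1)^J(x^K+1)^{2T+1}\le X .
\]

\medskip
\noindent\textbf{The digit condition.} It remains to arrange that $\ell\nmid1+\iota_p(n)$ for all these $\ell$, where $p=p(\ell)$ and $n=k_I/(p-1)$. If $p=p_0$, then \eqref{event} gives $n\equiv1\pmod p$. So $\iota_p(n)=1$, and the condition holds because $\ell$ is odd.

Otherwise $p+1\ge\ell>y$. The valuation $\sigma=v_p(n)$ does not depend on $I$. Up to a factor $1+o(1)$, the digits $n_0,\dots,n_{D-1}$ of $n/p^\sigma$ are independent and uniform, subject to $n_0\ne0$. For $g\le D$, the inequalities $n_1\ge\cdots\ge n_{g-1}$ hold with probability $(1+o(1))/(g-1)!$. Given these digits, the congruence
\[
1+p^\sigma(n_0+n_1p+\cdots+n_{g-1}p^{g-1})\equiv0\pmod\ell
\]
leaves at most $(p+1)/\ell$ values of $n_0$. We sum over the values $g<D$ in the definition of $\iota_p(n)$, and count the case $g\ge D$ as a failure. This gives
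\[
\Pr\bigl(\ell\mid1+\iota_p(n)\bigr)\le\frac{1+o(1)}\ell\sum_{g\ge1}\frac1{(g-1)!}+\frac{1+o(1)}{(D-1)!}\le\frac3\ell+\frac1{y^2}.
\]
There are at most $\log X/\log y=o(y^{1.1})$ primes $\ell>y$ to consider. Those exceeding $y^{1.1}$ contribute $o(1)$. So the total probability of failure is at most
\[
\sum_{y<\ell\le y^{1.1}}\frac3\ell+o(1)=3\log1.1+o(1)<\frac12 .
\]
Hence some $k_I$ satisfies both conditions of Theorem~\ref{criterion}.
\end{proof}

We can now prove the first two results of the introduction.

\medskip
\noindent\textbf{Theorems~\ref{main} and~\ref{mainPD}.}
\textit{We have $\mathcal I(X)\ge X^{3/5-o(1)}$, and the Poisson--Dirichlet law implies that $\mathcal I(X)=X^{1-o(1)}$.}

\begin{proof}
Proposition~\ref{complete} applies to at least $(x^{\vartheta-\eps}/2)^J$ tuples $(p_1,\dots,p_J)$. We bound the number of tuples that can give one weight $k\le X$. Suppose that $p\in\cM$ and $p+1\mid k$. By Lemma~\ref{familyM}, $p+1$ is the product of an integer up to $x^\eps$ and at most $2\eps/\delta$ prime factors of $k$. Since $1+\omega(k)\le\log X=x^{1.1\delta}$, there are at most $x^{\eps+2.2\eps}\le x^{4\eps}/2$ such primes $p$. Therefore, for large $X$,
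\[
\mathcal I(X)\ge\bigl(x^{\vartheta-5\eps}\bigr)^J\ge X^{\vartheta-7\eps}.
\]
This holds for every admissible $\vartheta$ and every small $\eps$, and Lemma~\ref{admissible} completes the proof.
\end{proof}

\end{document}
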